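\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\Bd}{\partial}
\newcommand{\simtimes}{\mathbin{\widetilde{\smash{\times}}}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\id}{id}
\let\geq\geqslant
\let\leq\leqslant

\begin{document}

\title[Non-orientable 4-manifolds as branched coverings]{A short proof of the branched covering\\ representation of non-orientable 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


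\begin{abstract}
We give a short proof of the theorem of Bais, Piergallini and Zuddas that a closed connected non-orientable PL $4$-manifold $X$ is a simple branched covering of $\RP^4$ in every degree $d\geq 4$ congruent to $w_1^4[X]$ modulo $2$, with branch set non-singular for $d\geq5$ and nodal for $d=4$. The proof uses a one-sided Heegaard splitting to cover $\RP^3$ with a branch link obtained from a trivial link by band moves. It treats all degrees at once, and needs neither cobordism groups of coverings nor covering moves nor stabilization. It also gives the companion theorem for $S^1\simtimes S^3$.
\end{abstract}

\maketitle

\section{Introduction}

The representation of manifolds as branched coverings goes back to Alexander \cite{A}, who covered $S^n$ by an arbitrary closed orientable PL $n$-manifold. In low dimensions one can also bound the degree and make the branch set regular. For closed connected orientable $3$-manifolds three sheets and a knot suffice, by Hilden \cite{Hi}, Hirsch \cite{Hir} and Montesinos \cite{M1}. Non-orientable $3$-manifolds were treated by Berstein--Edmonds \cite{BE}.

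In dimension $4$, the work of Piergallini \cite{P} and Iori--Piergallini \cite{IP} provides, for each closed connected orientable PL $4$-manifold and each $d\geq4$, a $d$-fold simple covering $p$ of $S^4$ whose branch set $B_p$ is as follows:
\begin{enumerate}
\item[(a)] if $d=4$, it is a locally flat immersed PL surface whose only singularities are transverse double points;
\item[(b)] if $d\geq5$, it is a locally flat embedded PL surface.
\end{enumerate}
Piergallini--Zuddas \cite{PZ} proved a relative version, in which the covering is prescribed on the boundary, provided that it is \emph{ribbon fillable} there. Recently Bais--Piergallini--Zuddas \cite{BPZ} obtained the non-orientable counterpart, with $S^4$ replaced by $\RP^4$ or by the twisted bundle $S^1\simtimes S^3$. The purpose of this note is to give a simpler proof of their results.

\medskip

We first fix the terminology. A non-degenerate PL map $p\colon X\to Z$ of compact $n$-manifolds is a $d$-fold \emph{branched covering} if it is an ordinary $d$-fold covering away from a codimension two subcomplex of $Z$. The smallest such subcomplex is the \emph{branch set} $B_p$. The covering is \emph{simple} if the monodromy of every meridian of $B_p$ is a transposition. Loops in $X$ can be pushed off $p^{-1}(B_p)$, and $p$ is a local homeomorphism elsewhere. Hence for closed manifolds, with $\Z_2$ coefficients,
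\begin{equation}\label{eq:natural}
w_1(X)=p^*w_1(Z)\qquad\text{and}\qquad p_*[X]=d\,[Z].
\end{equation}

The following two theorems of \cite{BPZ} are proved in Sections \ref{sec:A} and \ref{sec:B}. In both, $X$ is a closed connected non-orientable PL $4$-manifold and $d\geq4$.

\begin{thm}\label{ThmA}
The manifold $X$ is a $d$-fold branched covering of $\RP^4$ if and only if $d\equiv\langle w_1(X)^4,[X]\rangle\pmod 2$. In that case the covering can be chosen simple, with branch set as in \textup{(a)} or \textup{(b)}.
\end{thm}

\begin{thm}\label{ThmB}
The manifold $X$ is a $d$-fold branched covering of $S^1\simtimes S^3$ if and only if $w_1(X)$ has an integral lift. In that case the covering can be chosen simple, with branch set as in \textup{(a)} or \textup{(b)}.
\end{thm}

We keep the outer frame of \cite{BPZ}: cut $X$ along a $3$-manifold $Y$ dual to $w_1(X)$, cover $\RP^3$ by $Y$, and extend over the orientable complement by means of \cite{PZ}. The difficulty in Theorem \ref{ThmA} is to find a covering $Y\to\RP^3$ whose pullback to $S^3$ is ribbon fillable. In \cite{BPZ} a covering is first produced by an extension theorem of \cite{BE}. It is then corrected by a Montesinos move, using the Hilden--Little computation \cite{HL} of the cobordism group of $3$-fold coverings. Odd and even degrees need separate arguments, and higher degrees are reached by a stabilization procedure over $\RP^3$.

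We construct a covering that needs no correction. Join $d$ copies of $\RP^3$ along some disks, so that the branch link is trivial. A one-sided Heegaard splitting shows that $Y$ differs from the resulting manifold only by the regluing of one handlebody. This regluing is a product of Dehn twists, each of which adds a half-twisted band to the branch link. Disks and bands lift to $S^3$, and there they form the required ribbon surface.

\medskip

The separate ingredients have well-known sources. One-sided splittings are due to Rubinstein \cite{R}. Regluing a handlebody by a lifted braid is the method of Hilden \cite{Hi}, extended to all degrees in \cite{BE}. The use of bands to realize surgeries goes back to Montesinos \cite{M2} and Edmonds \cite{E}, and lifted half twists are turned into ribbon surfaces in \cite{F,BP}. Splitting $Y$ along a surface, and tubing to obtain one-sidedness, already occur in \cite{BPZ}. Our contribution is to combine these ideas over $\RP^3$ so that fillability holds by construction. For Theorem \ref{ThmB} our argument is essentially that of \cite{BPZ}.

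No result of \cite{BPZ} is assumed. Apart from standard facts, we quote the L\"uroth--Clebsch theorem, Humphries' generators of the mapping class group, and the extension theorem of \cite{PZ} for oriented manifolds. The last one is the deep input, as it is in \cite{BPZ}.

\section{Notation and conventions}

We work in the PL category with locally flat submanifolds. Since all dimensions are at most $4$, we may use transversality and normal bundles as in the smooth category. Handlebodies are $3$-dimensional, connected and orientable. Simple coverings of $3$-manifolds are always branched over links. A link is \emph{trivial} if its components bound disjoint disks.

For a closed hypersurface $V\subset M$, we write $\nu_MV$ for its normal line bundle and $T(V,M)$ for a closed tubular neighborhood. We call $V$ \emph{two-sided} if $\nu_MV$ is trivial and \emph{one-sided} otherwise. If $V$ is Poincar\'e dual to $a\in H^1(M;\Z_2)$, then $w_1(\nu_MV)=a|_V$, and $a$ vanishes on $M\setminus V$. The generator of $H^1(\RP^3;\Z_2)$ is denoted by $c_0$.

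Let $\Delta$ be a codimension one disk in a manifold $Z$, and take $d$ copies of $Z$, called sheets. To \emph{cross-glue} two sheets along $\Delta$ means to cut both along $\Delta$ and to attach each side of the cut in one sheet to the opposite side in the other. Cross-gluing along several disjoint disks gives a $d$-fold simple covering of $Z$ branched over their boundaries.

\section{Decomposing along a hypersurface}

\begin{lemma}\label{lem:hyper}
Let $M$ be a closed connected manifold of dimension $3$ or $4$, and let $0\neq a\in H^1(M;\Z_2)$. Then $a$ is dual to a connected one-sided hypersurface. If $a$ has an integral lift, it is also dual to a connected two-sided hypersurface. In both cases the complement is connected.
\end{lemma}

\begin{proof}
Start with any hypersurface $V$ dual to $a$. If $a$ has an integral lift, we can take $V$ two-sided, as a regular fiber of a map $M\to S^1$. Tubing $V$ along an arc whose interior misses $V$ preserves its $\Z_2$-homology class. By tubing distinct components together we make $V$ connected, and this keeps a two-sided $V$ two-sided. A connected hypersurface dual to $a\neq0$ cannot separate $M$. So, if $V$ is two-sided, an arc in its complement runs from one side to the other, and tubing along this arc makes $V$ one-sided.
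\end{proof}

The next lemma is Rubinstein's existence theorem for one-sided Heegaard splittings \cite{R}, with the Euler characteristic recorded.

\begin{lemma}\label{lem:splitting}
Let $Y$ be a closed connected orientable $3$-manifold and let $0\neq c\in H^1(Y;\Z_2)$. For every sufficiently negative integer $e\equiv\langle c^3,[Y]\rangle\pmod2$, the class $c$ is dual to a connected non-orientable surface $\Sigma$ such that $\chi(\Sigma)=e$ and $Y\setminus\Int T(\Sigma,Y)$ is a handlebody.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a connected one-sided surface dual to $c$. As $Y$ is orientable, $w_1(\Sigma)=w_1(\nu_Y\Sigma)=c|_\Sigma$. So $\Sigma$ is non-orientable and
\[
\chi(\Sigma)\equiv\langle w_1(\Sigma)^2,[\Sigma]\rangle=\langle c^3,[Y]\rangle\pmod 2.
\]
The exterior of $\Sigma$ is connected, so it is built from a collar of its boundary by attaching $1$-handles, $2$-handles and a single $3$-handle. The $2$-handles and the $3$-handle form a handlebody $H$. Extend the cores of the $1$-handles to disjoint arcs ending on $\Sigma$, and tube $\Sigma$ along these arcs. The exterior of the new surface consists of a copy of $H$ together with the insides of the tubes. Each of these is attached to $H$ at its two ends, as a $1$-handle, so the exterior is a handlebody. Adding a cancelling pair of a $1$-handle and a $2$-handle before tubing lowers the Euler characteristic of the new surface by $2$.
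\end{proof}

\section{Fillability and band moves}

A \emph{ribbon surface} is a properly embedded surface in $D^4$, not necessarily orientable, whose interior critical points for the radial function are minima and saddles. A simple covering of $S^3$ is \emph{ribbon fillable} if it extends to a simple covering of $D^4$ branched over a ribbon surface. We use the following form of \cite[Theorem 1.2]{PZ}.

\begin{theorem}[Piergallini--Zuddas]\label{thm:pz}
Let $W$ be a compact connected oriented $4$-manifold with $n\geq1$ boundary components, and let $E_n$ be $S^4$ minus the interiors of $n$ disjoint $4$-disks. Suppose that an orientation-preserving map $\Bd W\to\Bd E_n$ is a disjoint union of $n$ ribbon fillable $d$-fold simple coverings, with $d\geq4$. Then it extends to a $d$-fold simple covering $W\to E_n$, branched over a proper surface as in \textup{(a)} or \textup{(b)}.
\end{theorem}

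Fillability refers to $S^3$. We replace it by a condition that makes sense over any $3$-manifold and passes to unbranched covers.

\begin{definition}
Let $q$ be a $d$-fold simple covering of a closed $3$-manifold $Z$. Let $C=D^2\times[0,1]\subset Z$ be a cylinder that meets $B_q$ in two vertical segments, and over which $q$ consists of a double branched covering and $d-2$ trivial sheets. A \emph{band move} replaces the two segments by a half twist of either sign, and the double covering of $C$ by the one branched over the new arcs. Everything else is left unchanged.

A simple covering is \emph{band-trivial} if it is obtained by finitely many band moves from a simple covering branched over a trivial link.
\end{definition}

\begin{lemma}\label{lem:fill}
Every band-trivial covering of $S^3$ is ribbon fillable. So is the pullback of every band-trivial covering of $\RP^3$ under the double covering $u\colon S^3\to\RP^3$.
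\end{lemma}

\begin{proof}
A trivial link in $S^3$ bounds standard disks in $D^4$, each with one minimum. The complements of the link and of the disks have the same fundamental group, free on the meridians. Thus a simple covering branched over the link extends to one branched over the disks.

A band move changes the branch link by surgery along a half-twisted band in $C$. Its trace is a surface in $S^3\times[0,1]$ with one saddle and no other critical point. Over $C\times[0,1]$ take the double covering branched along this surface, together with $d-2$ trivial sheets, and elsewhere take the product covering. This gives a simple covering of $S^3\times[0,1]$ joining the coverings before and after the move. Attaching these collars to $D^4$ one after another proves the first statement.

Every disk or cylinder in $\RP^3$ lifts to two disjoint copies in $S^3$. Hence a trivial link lifts to a trivial link, and a band move lifts to two band moves. So the pullback of a band-trivial covering is band-trivial.
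\end{proof}

\section{Constructing branched coverings over \texorpdfstring{$\RP^3$}{RP3} and \texorpdfstring{$S^3$}{S3}}

Let $f\colon F\to S^2$ be a $d$-fold simple covering, with $F$ closed and connected of genus $g$. Call an arc $\alpha\subset S^2$ \emph{admissible} if it meets $B_f$ exactly in its end points and $f^{-1}(\alpha)$ contains a circle $\widetilde\alpha$. Over a disk neighborhood $D_\alpha$ of such an arc, $f$ consists of $d-2$ trivial sheets and a double covering by an annulus with core $\widetilde\alpha$. The half twist $\sigma_\alpha$ supported in $D_\alpha$ therefore lifts to a homeomorphism $\widetilde\sigma_\alpha$ supported in $f^{-1}(D_\alpha)$. This lift is isotopic to a Dehn twist along $\widetilde\alpha$ (see \cite[Section 9.4]{FM}).

We recall two classical facts.
\begin{itemize}
\item (L\"uroth--Clebsch \cite{L,C}; see also \cite{BE}.) Up to homeomorphisms of $F$ and $S^2$, the covering $f$ is determined by $d$ and $g$.
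\item (Humphries \cite{Hu}; see also \cite[Section 4.4]{FM}.) Let $g\geq2$. Let $\gamma_1,\dots,\gamma_{2g}\subset F$ be a chain of circles, meaning that consecutive ones cross once and the others are disjoint. Let $\gamma_0$ be a boundary component of a regular neighborhood of $\gamma_1\cup\gamma_2\cup\gamma_3$. Then the Dehn twists along $\gamma_0,\dots,\gamma_{2g}$ generate the group of isotopy classes of orientation-preserving homeomorphisms of $F$.
\end{itemize}

The following lemma is essentially in \cite{Hi,BE}; compare also \cite{Mu}. We include its proof because we need the generators to be lifts of admissible half twists.

\begin{lemma}\label{lem:twists}
If $d\geq3$ and $g\geq2$, every orientation-preserving homeomorphism of $F$ is isotopic to a product of maps $\widetilde\sigma_\alpha^{\pm1}$ with $\alpha$ admissible.
\end{lemma}

\begin{proof}
By the L\"uroth--Clebsch theorem we may work in a model. Choose real points $x_1<\dots<x_{2g+2}$ in $S^2=\mathbb C\cup\{\infty\}$, and a round disk $D\subset\mathbb C$ containing $x_1,\dots,x_4$ in its interior and no other $x_i$. Choose disjoint arcs $s_3,\dots,s_d$ missing $\R\cup\{\infty\}$, with $s_3\subset\Bd D$ and the others outside $D$. Cross-glue sheets $1$ and $2$ along each segment $[x_{2i-1},x_{2i}]$, obtaining a surface $F_0$ of genus $g$. Then cross-glue sheets $2$ and $j$ along $s_j$ for $j=3,\dots,d$, obtaining $F$.

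A sphere cut along an arc is a disk. So the second step only replaces a small disk around each $s_j$ in sheet $2$ by another disk, and we identify $F$ with $F_0$ by a homeomorphism that is the identity outside these disks.

The segments $[x_i,x_{i+1}]$ with $i\leq2g$ are admissible, and their circles form a chain $\gamma_1,\dots,\gamma_{2g}$. The preimage of $D$ in $F_0$ is a regular neighborhood of $\gamma_1\cup\gamma_2\cup\gamma_3$, so we can take $\gamma_0$ to be the copy of $\Bd D$ in sheet $2$. The arc $\beta=\Bd D\setminus\Int s_3$ is admissible too, since its copies in sheets $2$ and $3$ form a circle $\widetilde\beta$. This circle agrees with $\gamma_0$ outside the disk around $s_3$, and crosses that disk in a single arc. Hence it is isotopic to $\gamma_0$, and Humphries' theorem applies.
\end{proof}

\begin{lemma}\label{lem:reglue}
Let $q_0\colon Y_0\to Z$ be a simple covering of closed $3$-manifolds, of degree $d\geq3$. Let $D^3\subset Z$ be a disk with boundary transverse to $B_{q_0}$, such that $H=q_0^{-1}(D^3)$ is a handlebody of genus at least $2$. Let $Y$ be any closed manifold obtained by gluing a handlebody to $N=Y_0\setminus\Int H$. Then band moves inside $D^3$ turn $q_0$ into a covering $q\colon Y\to Z$ with $q|_N=q_0|_N$.
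\end{lemma}

\begin{proof}
Put $F=\Bd H$ and $f=q_0|_F\colon F\to S^2=\Bd D^3$. The two handlebodies have the same genus, so $Y=N\cup_hH$ for some homeomorphism $h$ of $F$. We can assume that $h$ preserves orientation, because $H$ admits a reflection. By Lemma \ref{lem:twists}, $h$ is isotopic to a product of lifts $\widetilde\sigma_1,\dots,\widetilde\sigma_m$ of half twists $\sigma_i=\sigma_{\alpha_i}^{\pm1}$ along admissible arcs.

Take a collar $S^2\times[0,1]\subset D^3$ of the boundary over which $q_0=f\times\id$. Then $Y$ is obtained from $Y_0$ by cutting along $m$ distinct interior levels $F\times\{t_i\}$ and regluing by the maps $\widetilde\sigma_i$. Cut $Z$ along the spheres $S^2\times\{t_i\}$ and reglue by the maps $\sigma_i$. Since $f\widetilde\sigma_i=\sigma_if$, the map $q_0$ induces a simple covering from $Y$ to the reglued base.

If we disregard the branch points, $\sigma_i$ is isotopic to the identity by an isotopy supported in $D_{\alpha_i}$. Spreading these isotopies over the cylinders $D_{\alpha_i}\times[t_i,t_i+\varepsilon]$ identifies the reglued base with $Z$, and inserts a half twist in the two branch segments of each cylinder. These are band moves.
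\end{proof}

\begin{proposition}\label{prop:main}
Let $Y$ be a closed connected orientable $3$-manifold and let $d\geq3$.
\begin{enumerate}
\item[(i)] If $0\neq c\in H^1(Y;\Z_2)$ and $d\equiv\langle c^3,[Y]\rangle\pmod2$, there is a band-trivial $d$-fold covering $q\colon Y\to\RP^3$ with $q^*c_0=c$.
\item[(ii)] There is a band-trivial $d$-fold covering $Y\to S^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(Z,P)$ be $(\RP^3,\RP^2)$ or $(S^3,S^2)$. Choose $k\geq d-1$ disjoint arcs in $P$, and thicken them along the normal direction to disjoint disks $\Delta_1,\dots,\Delta_k$ that protrude from $T(P,Z)$ at both ends. Take $d$ copies of $Z$. Cross-glue sheets $i$ and $i+1$ along $\Delta_i$ for $i<d$, and sheets $1$ and $2$ along each remaining disk. We get a simple covering
\[
q_0\colon Y_0\longrightarrow Z
\]
branched over a trivial link, with $Y_0$ orientable. The surface $\Sigma_0=q_0^{-1}(P)$ is connected, with $\chi(\Sigma_0)=d\,\chi(P)-2k$, and $q_0^{-1}(T(P,Z))$ is a tubular neighborhood of it.

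Each component of $Z\setminus\Int T(P,Z)$ is a $3$-disk, which the $\Delta_i$ meet in half-disks with one side on its boundary. Cross-gluing two sheets along such a half-disk amounts to joining them by a $1$-handle. The preimage of this $3$-disk is thus a connected orientable union of $d$ disks and some $1$-handles, that is, a handlebody.

(i) Here $\chi(\Sigma_0)=d-2k$, and $\Sigma_0$ is non-orientable because the arcs miss a M\"obius band in $\RP^2$. For large $k$, Lemma \ref{lem:splitting} gives a surface $\Sigma\subset Y$ dual to $c$, homeomorphic to $\Sigma_0$, whose exterior is a handlebody. A surface carries only one $D^1$-bundle with orientable total space, so we can identify $(T(\Sigma,Y),\Sigma)$ with $(T(\Sigma_0,Y_0),\Sigma_0)$. Lemma \ref{lem:reglue}, with $N=T(\Sigma_0,Y_0)$, now gives a band-trivial covering $q\colon Y\to\RP^3$. It is transverse to $\RP^2$ and $q^{-1}(\RP^2)=\Sigma$, whence $q^*c_0=c$.

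(ii) Here $\Sigma_0$ is a Heegaard surface of genus $k-d+1$. Choose $k$ so that this genus is at least $2$ and is the genus of a Heegaard splitting of $Y$. Then apply Lemma \ref{lem:reglue} to one of the two $3$-disks.
\end{proof}

\section{Proof of Theorem \ref{ThmA}}\label{sec:A}

If $p\colon X\to\RP^4$ is a $d$-fold branched covering, then \eqref{eq:natural} gives
\[
\langle w_1(X)^4,[X]\rangle=\langle w_1(\RP^4)^4,d\,[\RP^4]\rangle\equiv d\pmod2.
\]

Conversely, assume this congruence. By Lemma \ref{lem:hyper}, $w_1(X)$ is dual to a connected one-sided hypersurface $Y$. The manifold $X'=X\setminus\Int T(Y,X)$ is connected and orientable, and its boundary is connected. Put
\[
c=w_1(X)|_Y=w_1(\nu_XY)\neq0.
\]
Then $w_1(Y)=w_1(X)|_Y+w_1(\nu_XY)=0$, so $Y$ is orientable. Moreover $\langle c^3,[Y]\rangle=\langle w_1(X)^4,[X]\rangle\equiv d\pmod 2$.

Let $q\colon Y\to\RP^3$ be given by Proposition \ref{prop:main}(i). The line bundles $\nu_XY$ and $q^*\nu_{\RP^4}\RP^3$ have the same class $w_1=c$, so they are isomorphic. Hence $q$ is covered by a bundle map
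\[
\widehat q\colon T(Y,X)\longrightarrow T(\RP^3,\RP^4).
\]
This is a $d$-fold simple covering, branched over the non-singular surface formed by the fibers over $B_q$. Its restriction $\Bd X'\to\Bd T(\RP^3,\RP^4)=S^3$ is the pullback of $q$ under $u$, and so it is ribbon fillable by Lemma \ref{lem:fill}.

Orient $X'$ so that this restriction preserves orientation. Theorem \ref{thm:pz} with $n=1$ extends it to a simple covering of the $4$-disk $\RP^4\setminus\Int T(\RP^3,\RP^4)$ by $X'$. Together with $\widehat q$, this is a $d$-fold simple covering $X\to\RP^4$ satisfying (a) or (b). \qed

\section{Proof of Theorem \ref{ThmB}}\label{sec:B}

The class $w_1(S^1\simtimes S^3)$ is pulled back from $S^1$, so it has an integral lift. By \eqref{eq:natural}, the same holds for $w_1(X)$ whenever $X$ is a branched covering of $S^1\simtimes S^3$.

Conversely, suppose that $w_1(X)$ has an integral lift. By Lemma \ref{lem:hyper} it is dual to a connected hypersurface $Y$ with $T(Y,X)=Y\times D^1$. As before, $Y$ and $X'=X\setminus\Int T(Y,X)$ are connected and orientable. Proposition \ref{prop:main}(ii) and Lemma \ref{lem:fill} give a ribbon fillable $d$-fold simple covering $q\colon Y\to S^3$.

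Orient $X'$. Identify each component of $S^3\times\Bd D^1$ with a component of $\Bd E_2$ in such a way that $q\times\id\colon\Bd X'=Y\times\Bd D^1\to\Bd E_2$ preserves orientation. Theorem \ref{thm:pz} with $n=2$ extends this map over $X'$. Gluing it to $q\times\id_{D^1}$, we obtain a $d$-fold simple covering
\[
X=(Y\times D^1)\cup X'\longrightarrow(S^3\times D^1)\cup E_2
\]
satisfying (a) or (b). Since $E_2\cong S^3\times D^1$, the target is an $S^3$-bundle over $S^1$. It is non-orientable by \eqref{eq:natural}, so it is $S^1\simtimes S^3$. \qed

\section{Final examples}

\begin{example}
Take the covering $q_0$ of $\RP^3$ from the proof of Proposition \ref{prop:main}, with $k=d-1$. Thicken the disks $\Delta_i$ in the normal direction of $\RP^3\subset\RP^4$, and cross-glue $d$ copies of $\RP^4$ along the resulting $3$-disks. This extends $q_0$ to a simple covering $\#_d\,\RP^4\to\RP^4$ branched over $d-1$ unknotted spheres. Here no band move is needed, and the number $w_1^4$ of the total space is visibly $d$ modulo $2$.
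\end{example}

\begin{example}
For $X=S^1\simtimes S^3$, tubing a fiber as in Lemma \ref{lem:hyper} gives $Y\cong S^1\times S^2$ with $c\neq0$. Tubing $\{*\}\times S^2$ in the same way gives a Klein bottle whose exterior is a solid torus. For even $d\geq4$, adding $(d-2)/2$ trivial handles yields a splitting surface with $\chi=2-d$. So the proof of Theorem \ref{ThmA} can be run with $k=d-1$, and it produces a $d$-fold simple covering $S^1\simtimes S^3\to\RP^4$.
\end{example}

\end{document}
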